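# A short proof of the existence of the highest solitary wave for the Whitham equation

Claude

*Autonomous unpublished manuscript*

## Abstract

Truong, Wahlén and Wheeler proved that the Whitham equation has a global curve of solitary waves which leads from the zero solution to a highest, cusped wave. We give a short proof that uses no center manifold, no global bifurcation theorem and no periodic waves. The waves are labeled by the distance from their crest to the greatest possible height. For each value of this parameter, including zero, Schauder's theorem gives a wave, and an integration by parts shows that there is only one. The same computation shows that the smooth waves are nondegenerate. They therefore form a single analytic arc, which converges uniformly to the highest wave.

## 1 Introduction

Whitham [17] proposed the model

$$\zeta_t+(K*\zeta+\zeta^2)_x=0,\qquad \int_{\mathbb R}K(x)e^{-ix\xi}\,dx=m(\xi):=\sqrt{\frac{\tanh \xi}{\xi}},$$

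in order to describe water waves that break or form sharp crests. A traveling wave $\zeta=\varphi(x-ct)$ which vanishes at infinity satisfies

$$c\varphi-K*\varphi-\varphi^2=0. \tag{1}$$

By a *solitary wave* we mean a continuous solution $\varphi\not\equiv0$ of (1) with $\varphi(x)\to0$ as $|x|\to\infty$. It is a *highest* wave if $\max\varphi=c/2$.

Small solitary waves were constructed by Ehrnström, Groves and Wahlén [8], and later by Stefanov and Wright [15]. Bruell, Ehrnström and Pei [6] studied symmetry and decay. Ehrnström and Wahlén [11] found a highest periodic wave and showed that it has a square-root cusp. Finer information about such cusps is given in [9, 12, 14].

The highest solitary wave is due to Truong, Wahlén and Wheeler [16]. They obtain a local curve from a nonlocal center manifold theorem, which requires an index computation for pseudodifferential operators. They then continue it by analytic global bifurcation theory and exclude a loss of compactness. The simplest later proof known to us is that of Ehrnström, Nik and Walker [10], who start from the global periodic curves of [11] and let the period tend to infinity. This gives a wave of every relative height, but the limits are taken along subsequences, one height at a time, and the regularity of the curves is not retained. Both papers quote the cusp estimates and the decay from [11] and [6]. The variational method of [2] gives waves of intermediate size, but is not known to reach the highest one.

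Our aim is to prove the theorem of [16] directly, including the curve and all the stated properties of its limit. The only facts about the Whitham equation that we quote are the complete monotonicity and the size of $K$. As in [9, 11], we put $u=c/2-\varphi$, so that (1) becomes

$$u^2-K*u=\text{constant}. \tag{2}$$

We prescribe $a=u(0)$ and leave the speed free. It is recovered afterwards as $c=2u(\infty)$. In Section 3 we prove the following.

**Theorem 1.1** *For every $a\in[0,\frac12)$ there is exactly one pair $(\varphi_a,c_a)$ such that $\varphi_a$ is an even solitary wave with speed $c_a$, non-increasing on $[0,\infty)$, and $\varphi_a(0)=c_a/2-a$.*

There are two ingredients. The first is an inequality obtained by testing the derivative of (2) against one arch of a sine (Lemma 2.1). It keeps a fixed point argument away from the constant solution. It also gives the lower bound at the cusp and the compactness that we need. The second is a linear uniqueness statement (Lemma 3.3), which applies both to the difference of two waves and to the linearized equation. It is modeled on a theorem of Frank, Lenzmann and Silvestre [13, Theorem 1] for the fractional Laplacian, which builds on work of Cabré and Sire [7]. Our version allows an unknown constant on the right-hand side, and this lets us compare waves with different speeds.

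The global bifurcation in [16] takes place in the set

$$\mathcal U=\{(\varphi,c)\in H^3_{even}\times(1,\infty) : \max\varphi<c/2\}.$$

In Section 4 we identify the bifurcation curve and its limit.

**Theorem 1.2** *The map $a\mapsto(\varphi_a,c_a)$ is real analytic from $(0,\frac12)$ into $\mathcal U$, and $(\varphi_a,c_a)\to(0,1)$ in $H^3\times\mathbb R$ as $a\to\frac12$. Its image $\mathcal C$ consists of all even solitary waves with $c>1$ and $\max\varphi<c/2$.*

**Theorem 1.3** *As $a\to0$ along the global bifurcation curve $\mathcal C$, we have $\|\varphi_a\|_{H^3}\to\infty$, $c_a\to c_0$ and $\varphi_a\to\varphi_0$ uniformly on $\mathbb R$. The limit $\varphi_0$ is a solitary wave with speed $c_0>1$. It is even, bounded, continuous, exponentially decaying and smooth on $\mathbb R\setminus\{0\}$, and there are constants $0<C_1<C_2$ such that*

$$C_1|x|^{1/2}\le\frac{c_0}{2}-\varphi_0(x)\le C_2|x|^{1/2}\qquad\text{for }|x|\le1 .$$

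Theorem 1.3 contains the main theorem of [16], where the convergence is locally uniform and along a sequence. We have not found the global uniqueness statements of Theorems 1.1 and 1.2 in the literature. Two short appendices complete the comparison with [16]. Appendix A reproves a known symmetry result, used only for the last sentence of Theorem 1.2. Appendix B shows that the speed can serve as the parameter near $(0,1)$. We do not derive the reduced ODE of [16], since we have no use for it.

The method has classical relatives in the water wave problem. The number $a$ plays the role of Nekrasov's parameter, which measures how far the crest is from stagnation (see [1]), and testing against a sine is a standard device for Nekrasov's equation. Fixed point arguments in cones of monotone functions were applied to solitary waves by Benjamin, Bona and Bose [5].

**Notation**

- $H^r$ and $W^{1,1}$ are the usual Sobolev spaces of real functions on $\mathbb R$. The letter $C$ denotes constants that may change from line to line.
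- $\mathcal M$ is the set of bounded, continuous, even functions $u\ge0$ that are non-decreasing on $[0,\infty)$. We write $u(\infty)$ for the limit at infinity and $du$ for the Stieltjes measure on $[0,\infty)$.
- For $u\in\mathcal M$ and $R>0$ we set
$$\ell_R(u)=\int_0^R\sin\frac{\pi x}{R}\,du(x)=-\frac\pi R\int_0^Ru(x)\cos\frac{\pi x}R\,dx .$$
Thus $\ell_R$ is linear and continuous under locally uniform convergence. Moreover $\ell_R(u)\ge0$, with strict inequality if $u(R)>u(0)$.

## 2 Qualitative properties

### 2.1 The Whitham kernel

We quote from [11, Section 2] that $K$ is even, has integral one, is completely monotone on $(0,\infty)$, and satisfies

$$0<K(x)\le C|x|^{-1/2}e^{-\pi|x|/2}. \tag{3}$$

By Bernstein's theorem, there is therefore a probability measure $\mu$ on $(0,\infty)$ such that

$$K(x)=\int K_s(x)\,d\mu(s),\qquad K_s(x)=\frac s2e^{-s|x|}. \tag{4}$$

Since $s^je^{-s|x|/2}\le C_j|x|^{-j}$, it follows that

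$$|K^{(j)}(x)|\le C_j|x|^{-j}K(x/2),\qquad x\ne0. \tag{5}$$

As $K$ is strictly decreasing and convex on $(0,\infty)$, the function

$$N(x,t)=K(x-t)-K(x+t),\qquad x,t>0,$$

is positive, and it is decreasing in $x$ for $x>t$.

Because $m(\xi)\le C(1+|\xi|)^{-1/2}$, convolution with $K$ is bounded from $H^r$ to $H^{r+1/2}$. We combine this with the standard composition estimate [3, Theorem 2.87]: if $F\in C_c^\infty(\mathbb R)$, $F(0)=0$ and $r>0$, then

$$\|F(f)\|_{H^r}\le C(F,r)\|f\|_{H^r}\qquad\text{for all }f\in H^r\text{ with }|f|\le1. \tag{6}$$

Part (i) of the next lemma is familiar from [11]. Part (ii) is the first of our two ingredients.

**Lemma 2.1** *Let $u\in\mathcal M$.*

(i) *We have $K*u\in\mathcal M$, and $K*u$ is strictly increasing on $[0,\infty)$ unless $u$ is constant.*

(ii) *If $v\in\mathcal M$ and $v^2-K*u$ is constant, then for every $R>0$*

$$2v(R)\,\ell_R(v)\ge m(\pi/R)\,\ell_R(u). \tag{7}$$

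**Proof** Write $u(y)=u(0)+\int_0^\infty\mathbf 1_{\{|y|>t\}}\,du(t)$. The convolution of $K$ with $\mathbf 1_{\{|\cdot|>t\}}$ is $1-\int_{x-t}^{x+t}K$, whose derivative in $x$ is $N(x,t)$. By Tonelli's theorem, $K*u$ is absolutely continuous and

$$(K*u)'(x)=\int_0^\infty N(x,t)\,du(t)\qquad\text{for a.e. }x>0. \tag{8}$$

This proves (i).

For (ii), let $k=\pi/R$ and $I(t)=\int_0^RN(x,t)\sin kx\,dx\ge0$. For $0<t<R$,

$$I(t)+\int_R^\infty N(x,t)\sin kx\,dx=\int_{\mathbb R}K(t-x)\sin kx\,dx=m(k)\sin kt .$$

The integral over $(R,\infty)$ is non-positive, because $N(\cdot,t)$ is positive and decreasing there and the first arch of the sine is negative. Hence $I(t)\ge m(k)\sin kt$ on $(0,R)$. Using $d(v^2)=2v\,dv$ and (8), we obtain

$$2v(R)\ell_R(v)\ge\ell_R(v^2)=\ell_R(K*u)=\int_0^\infty I(t)\,du(t)\ge m(k)\ell_R(u).\qquad\square$$

### 2.2 Properties of solutions

We call a non-constant solution $u\in\mathcal M$ of (2) a *profile*, and we associate with it

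$$a=u(0),\qquad c=2u(\infty),\qquad\varphi=c/2-u .$$

Letting $x\to\infty$ in (2) identifies the constant:

$$u^2-K*u=\frac{c^2}4-\frac c2=\frac{(c-1)^2-1}{4}. \tag{9}$$

Equation (9) is equivalent to (1). Profiles therefore correspond exactly to even solitary waves that are non-increasing on $[0,\infty)$ and satisfy $\varphi\le c/2$.

**Proposition 2.2** *Every profile has the following properties.*

(i) *(lower bound) $u$ is strictly increasing on $[0,\infty)$, and $2u(x)\ge m(\pi/|x|)$ for $x\neq0$.*

(ii) *(wave speed) $0<c-1<\varphi(0)<1-2a$. In particular, $a<\frac12$, $c<2$ and $u<1$.*

(iii) *(decay) $\varphi$ decays exponentially, and $\|\varphi\|_{L^2}^2\le C\varphi(0)$ with an absolute constant $C$.*

(iv) *(regularity) $\varphi$ is smooth on $\mathbb R\setminus\{0\}$. If $a\ge a_0>0$, then $\|\varphi\|_{H^j}\le C(j,a_0)\,\varphi(0)^{1/2}$ for every $j\in\mathbb N$.*

(v) *(upper bound) If $a=0$, then $u(x)\le C|x|^{1/2}$.*

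In qualitative form these properties are known from [6, 11, 16]. The integral identity used for (ii) is that of [16, Proposition 2.2], which goes back to [4]. The proof of (v) is a version of the scaling argument of [11], written with second differences as in [9].

**Proof** (i) Strict monotonicity follows from (2) and Lemma 2.1(i). Now take $v=u$ and $R=|x|$ in (7), and divide by $\ell_R(u)>0$.

(ii) By (1),

$$\int_{-R}^R\varphi\,\bigl(\varphi-(c-1)\bigr)\,dx=\int_{\mathbb R}K(y)\int_{-R}^R\bigl(\varphi(x)-\varphi(x-y)\bigr)\,dx\,dy\longrightarrow0 \tag{10}$$

as $R\to\infty$, since the inner integral is bounded by $2|y|\varphi(0)$ and tends to zero. As $\varphi$ is positive and non-constant, $\varphi-(c-1)$ must change sign. Thus $0<c-1<\varphi(0)$. Finally, $2\varphi(0)=c-2a<\varphi(0)+1-2a$.

(iii) By (3), we can choose $\eta>0$ such that $\kappa=\int K(y)\cosh(\eta y)\,dy$ lies in $(1,c)$. Choose $R$ such that $c-\varphi\ge\kappa$ on $[R,\infty)$. The function $f(x)=\varphi(x)-e^{\eta(R-x)}$ is negative for $x\le R$, tends to zero as $x\to\infty$, and satisfies $\kappa f\le K*f$ on $[R,\infty)$. At a positive maximum we would have $\kappa f\le f$, which is impossible. So $f\le0$, and $\varphi$ decays exponentially.

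Let $g(x)=1-m(\pi/|x|)$. Then $0\le g\le\min(1,Cx^{-2})$, so $g\in L^1$. Since $1-2u=2\varphi-(c-1)$, (10) and (i) give

$$\|\varphi\|_{L^2}^2=\int_{\mathbb R}\varphi\,(1-2u)\,dx,\qquad \varphi\,(1-2u)\le\varphi(0)\,g\le g. \tag{11}$$

This proves the $L^2$ bound.

(iv) Put $z=4c^{-2}K*\varphi=1-4u^2/c^2$. Then

$$\varphi=\frac c2\bigl(1-\sqrt{1-z}\,\bigr),\qquad0\le z\le1-u^2 .$$

If $a\ge a_0$, apply (6) with a function $F$ that equals $1-\sqrt{1-z}$ on $[0,1-a_0^2]$. This gives $\|\varphi\|_{H^{r+1/2}}\le C(r,a_0)\|\varphi\|_{H^r}$ for $r\geq0$. The stated bound follows from (iii) by iteration.

For $a=0$ we localize. Suppose that $\varphi\in H^r_{loc}(\mathbb R\setminus\{0\})$, which is true for $r=0$. Given $x_0\ne0$, take $\chi\in C_c^\infty(\mathbb R\setminus\{0\})$ equal to one near $x_0$. Then $K*(\chi\varphi)\in H^{r+1/2}$, while $K*((1-\chi)\varphi)$ is smooth near $x_0$ by (5). So $z$ is of class $H^{r+1/2}$ near $x_0$. Since $z(x_0)<1$, applying (6) to a cutoff of $z$ shows that the same holds for $\varphi$. Smoothness follows by induction.

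(v) When $a=0$, equation (2) reads

$$u(x)^2=\int_0^\infty\bigl(K(y-x)+K(y+x)-2K(y)\bigr)u(y)\,dy .$$

Fix $\delta>0$, let $M=\sup_{y\ge\delta}y^{-1/2}u(y)<\infty$, and take $x\ge\delta$. For $y<2x$ we discard the term $-2K(y)$ and use $u(y)\le u(2x)\le M\sqrt{2x}$. For $y>2x$, the second difference is at most $Cx^2y^{-5/2}$ by (3) and (5). Hence

$$u(x)^2\le M\sqrt{2x}\int_{-x}^{3x}K(y)\,dy+CMx^2\int_{2x}^\infty y^{-2}\,dy\le CMx .$$

Dividing by $x$ and taking the supremum gives $M^2\le CM$. Thus $M\le C$, independently of $\delta$. $\square$

## 3 Waves with a prescribed crest

We now prove Theorem 1.1 in its equivalent form: for each $a\in[0,\frac12)$ there is exactly one profile with $u(0)=a$.

### 3.1 Existence

**Proposition 3.1** *For every $a\in[0,\frac12)$ there is a profile with $u(0)=a$.*

**Proof** We seek a non-constant fixed point of

$$Tu=\sqrt{a^2+K*u-(K*u)(0)} .$$

Let $\omega(h)=\|K(\cdot+h)-K\|_{L^1}^{1/2}$, which tends to zero with $h$, and set

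$$X=\{u\in\mathcal M: u(0)=a,\ u\le1,\ |u(x)-u(y)|\le\omega(x-y)\text{ for all }x,y\}.$$

This set is convex. By the Arzelà–Ascoli theorem, it is compact in $C(\mathbb R)$ with the topology of locally uniform convergence.

If $u\in\mathcal M$ and $a\le u\le1$, then $Tu\in X$. Indeed, $Tu\in\mathcal M$ by Lemma 2.1(i), $(Tu)^2\le a^2+1-a\le1$, and

$$|Tu(x)-Tu(y)|^2\le|K*u(x)-K*u(y)|\le\omega(x-y)^2 .$$

In particular, $T$ maps $X$ into itself, and it is continuous there by dominated convergence. Also, $X$ contains the function $u_*=T(\min\{a+|\cdot|,1\})$, which is strictly increasing on $[0,\infty)$.

It remains to remove the constant function $a$ from $X$. Since $2a<1=m(0)$, we can fix $R$ with $m(\pi/R)>2a$. The functional $\ell_R$ is then positive on the compact set

$$Y=\{v\in X:2v(R)\ge m(\pi/R)\}\cup\{u_*\}.$$

Let $\varepsilon>0$ be its minimum on $Y$, and let

$$X_\varepsilon=\{u\in X:\ell_R(u)\ge\varepsilon\}.$$

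This set is non-empty, compact and convex. Take $u\in X_\varepsilon$ and $v=Tu$. If $v\in Y$, then $\ell_R(v)\ge\varepsilon$ by the choice of $\varepsilon$. Otherwise $2v(R)<m(\pi/R)$, and (7) gives $\ell_R(v)\ge\ell_R(u)\ge\varepsilon$. So $T$ maps $X_\varepsilon$ into itself.

By the Schauder–Tychonoff theorem, $T$ has a fixed point $u\in X_\varepsilon$. It solves (2), and it is non-constant because $\ell_R(u)>0$. $\square$

For $a=0$, Propositions 2.2 and 3.1 already give a highest solitary wave with all the properties listed in Theorem 1.3. The remaining work connects it to $(0,1)$ by a curve.

### 3.2 Uniqueness

Complete monotonicity enters through the non-negative quadratic form

$$Q(f)=\frac12\int\bigl(f(0)-K_s*f(0)\bigr)^2\,d\mu(s).$$

**Lemma 3.2** *If $f$ is even and belongs to $W^{1,1}$ or to $H^1$, then*

$$\int_0^\infty f'\,(K*f)\,dx=Q(f)-\tfrac12f(0)^2. \tag{12}$$

**Proof** Both sides are continuous in either norm, so we may assume that $f\in C_c^\infty$. The function $p=K_s*f$ is smooth, even and exponentially decaying, and $p-s^{-2}p''=f$. Since $p'(0)=0$,

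$$\int_0^\infty f'p\,dx=-f(0)p(0)-\int_0^\infty(p-s^{-2}p'')p'\,dx=-f(0)p(0)+\tfrac12p(0)^2 .$$

Complete the square and integrate with respect to $\mu$. $\square$

**Lemma 3.3** *Let $V\in\mathcal M$ be strictly increasing on $[0,\infty)$, with $V(\infty)\ge1$. Let $w=\beta+f$, where $\beta\in\mathbb R$ and $f$ is as in Lemma 3.2. If $Vw-K*w$ is constant and $w(0)=0$, then $w\equiv0$.*

**Proof** Letting $x\to\infty$ shows that the constant is $(V(\infty)-1)\beta$. Therefore

$$Vw-V(\infty)\beta=K*f .$$

Multiply by $w'=f'$ and integrate over $(0,\infty)$. On the left we integrate by parts, using $w(0)=0$. On the right we use (12) and $f(0)=-\beta$. The result is

$$\tfrac12V(\infty)\beta^2-\tfrac12\int_0^\infty w^2\,dV-V(\infty)\beta^2=Q(f)-\tfrac12\beta^2,$$

that is,

$$\int_0^\infty w^2\,dV+(V(\infty)-1)\beta^2+2Q(f)=0 .$$

All three terms are non-negative, so they vanish. As $V$ is strictly increasing and $w$ is continuous and even, $w\equiv0$. $\square$

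**Proof of Theorem 1.1** Existence is Proposition 3.1. Suppose that $u$ and $\tilde u$ are profiles with $u(0)=\tilde u(0)$, and set

$$V=u+\tilde u,\qquad w=u-\tilde u=\tfrac12(c-\tilde c)+(\tilde\varphi-\varphi).$$

Then $w(0)=0$, and $Vw-K*w$ is constant by (2). By Proposition 2.2, $V$ is strictly increasing on $[0,\infty)$ and $V(\infty)=(c+\tilde c)/2>1$. The functions $\varphi$ and $\tilde\varphi$ lie in $W^{1,1}$, since they are continuous, integrable, and smooth and monotone on each open half-line. Lemma 3.3 gives $u=\tilde u$. $\square$

We denote the profile with $u(0)=a$ by $u_a=c_a/2-\varphi_a$.

## 4 Global bifurcation

### 4.1 Continuity of the curve

**Lemma 4.1** *Suppose that $a_n\to a$ in $[0,\frac12)$. Then $c_{a_n}\to c_a$ and $\varphi_{a_n}\to\varphi_a$ uniformly on $\mathbb R$. If $a>0$, then $\varphi_{a_n}\to\varphi_a$ in $H^3$.*

**Proof** The profiles $u_{a_n}$ are bounded by one. As in the proof of Proposition 3.1, they therefore share the modulus of continuity $\omega$. Let $u$ be the locally uniform limit of a subsequence. Then $u\in\mathcal M$ solves (2) and $u(0)=a$. The lower bound in Proposition 2.2(i) passes to the limit and gives $u(\infty)\ge\frac12>a$. So $u$ is a profile, and $u=u_a$ by uniqueness. It follows that the whole sequence converges locally uniformly to $u_a$.

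Now (9) gives $(c_{a_n}-1)^2\to(c_a-1)^2$. All the speeds exceed one, so $c_{a_n}\to c_a$. Hence $\varphi_{a_n}\to\varphi_a$ locally uniformly. The convergence is uniform because $0\le\varphi_{a_n}(x)\le\varphi_{a_n}(R)$ for $|x|\ge R$.

By (11) and Fatou's lemma, applied to $g-\varphi_{a_n}(1-2u_{a_n})\ge0$, we have

$$\limsup_{n\to\infty}\|\varphi_{a_n}\|_{L^2}\le\|\varphi_a\|_{L^2}.$$

Thus $\varphi_{a_n}\to\varphi_a$ weakly, and then strongly, in $L^2$. If $a>0$, the sequence is eventually bounded in $H^4$ by Proposition 2.2(iv), and interpolation gives convergence in $H^3$. $\square$

### 4.2 Invertibility of the linearization

Consider the polynomial map

$$G(\varphi,c)=\bigl(c\varphi-K*\varphi-\varphi^2,\ c/2-\varphi(0)\bigr)$$

from $H^3_{even}\times\mathbb R$ to itself. It satisfies $G(\varphi_a,c_a)=(0,a)$.

**Lemma 4.2** *For $0<a<\frac12$, the derivative $DG(\varphi_a,c_a)$ is invertible.*

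**Proof** We drop the index $a$. The derivative is

$$(\phi,\gamma)\mapsto\bigl(2u\phi-K*\phi+\gamma\varphi,\ \gamma/2-\phi(0)\bigr),$$

and

$$2u\phi-K*\phi=2u\,\bigl(\phi-c^{-1}K*\phi\bigr)-2c^{-1}\varphi\,(K*\phi).$$

The first term on the right defines an isomorphism of $H^3_{even}$, since $u\ge a>0$ and $0<m\le1<c$. The second is compact. Indeed, convolution with $K$ maps $H^3$ to $H^{7/2}$, and multiplication by $\varphi$ is compact from $H^{7/2}$ to $H^3$, by Rellich's theorem and approximation of $\varphi$ in $H^3$ by test functions. So the derivative is a compact perturbation of an isomorphism, and it suffices to prove that it is injective.

Let $(\phi,\gamma)$ lie in its kernel, and put $w=\gamma/2-\phi$. Then $w(0)=0$ and

$$2uw-K*w=\gamma u-\gamma/2+\gamma\varphi=\gamma(c-1)/2 .$$

Lemma 3.3 with $V=2u$ gives $w\equiv0$. Letting $x\to\infty$ yields $\gamma=0$, and then $\phi=0$. $\square$

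**Proof of Theorem 1.2** By Proposition 2.2, $(\varphi_a,c_a)\in\mathcal U$ for $0<a<\frac12$. By Lemma 4.2 and the inverse function theorem, $G$ has an analytic local inverse at each of these points. By the continuity in Lemma 4.1, the curve coincides locally with $a\mapsto G^{-1}(0,a)$, so it is analytic.

For $a\ge\frac14$, Proposition 2.2(ii) and (iv) give

$$0<c_a-1<1-2a,\qquad\|\varphi_a\|_{H^3}\le C(1-2a)^{1/2}.$$

Hence the curve tends to $(0,1)$ as $a\to\frac12$.

Finally, an even solitary wave with $c>1$ and $\max\varphi<c/2$ is non-increasing on $[0,\infty)$ by Proposition A.1. It therefore comes from a profile with $a>0$, and $a<\frac12$ by Proposition 2.2(ii). By Theorem 1.1 it lies on $\mathcal C$. $\square$

### 4.3 The highest wave

**Proof of Theorem 1.3** The convergence of $(\varphi_a,c_a)$ to $(\varphi_0,c_0)$ is Lemma 4.1. The inequality $c_0>1$, the decay and the smoothness are Proposition 2.2(ii)–(iv). Parts (i) and (v) of the same proposition give

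$$\frac14|x|^{1/2}\le\sqrt{\frac{|x|\tanh(\pi/|x|)}{4\pi}}\le\frac{c_0}2-\varphi_0(x)\le C|x|^{1/2},\qquad0<|x|\le1 .$$

If $\|\varphi_a\|_{H^3}$ were bounded along a sequence $a\to0$, these functions would be uniformly Lipschitz continuous. Then $\varphi_0$ would be Lipschitz continuous, which contradicts the lower bound and $\varphi_0(0)=c_0/2$. $\square$

**Remark 4.3** Our $\mathcal C$ is the same set as the global curve in [16, Theorem 4.1]. That curve is a continuous path of solutions in $\mathcal U$. It begins with an arc of non-trivial solutions issuing from $(0,1)$, eventually stays off this arc, and has no tail contained in a compact subset of $\mathcal U$. By Theorems 1.2 and 1.3, the solution set in $\mathcal U$ is the disjoint union of two relatively closed sets, $\mathcal C$ and the line $\varphi=0$. Any such path therefore lies in $\mathcal C$. Along it, $a$ starts from $\frac12$ and must come arbitrarily close to $0$, so the path covers $\mathcal C$.

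# Appendix

## A Symmetry and monotonicity

The following result is due to Bruell, Ehrnström and Pei [6, Theorem 4.4]. The role of the hypothesis $\max\varphi<c/2$ is pointed out in [16]. For completeness we include a proof by the same method of moving planes.

**Proposition A.1** *A solitary wave with $c>1$ and $\max\varphi<c/2$ is symmetric about some point $\lambda_0$ and non-increasing on $[\lambda_0,\infty)$. If it is even, then $\lambda_0=0$.*

**Proof** For $x>0$, let $w_\lambda(x)=\varphi(\lambda-x)-\varphi(\lambda+x)$. By (1),

$$\bigl(c-\varphi(\lambda-x)-\varphi(\lambda+x)\bigr)w_\lambda(x)=\int_0^\infty N(x,t)w_\lambda(t)\,dt. \tag{13}$$

Let $E_\lambda=\{t>0:w_\lambda(t)<0\}$ and $\Lambda=\{\lambda:E_\lambda\ne\emptyset\}$. The set $\Lambda$ is open. It is non-empty, since otherwise $\varphi$ would be monotone on $\mathbb R$ and hence zero.

For $\lambda\in\Lambda$, evaluate (13) at a point $x_\lambda>0$ where $w_\lambda$ attains its negative minimum. This gives

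$$0<c-2\max\varphi\le c-2\varphi(\lambda+x_\lambda)\le\int_{E_\lambda}K(x_\lambda-t)\,dt\le1. \tag{14}$$

In particular $\varphi(\lambda+x_\lambda)\ge(c-1)/2$, so $\lambda+x_\lambda$ is bounded uniformly in $\lambda\in\Lambda$. Thus $\lambda_0=\sup\Lambda$ is finite, and $w_\lambda\ge0$ for all $\lambda\ge\lambda_0$. It follows that $\varphi$ is non-increasing on $[\lambda_0,\infty)$.

Suppose that $w_{\lambda_0}\not\equiv0$. Then $w_{\lambda_0}>0$ on $(0,\infty)$ by (13). Take $\lambda_n\in\Lambda$ with $\lambda_n\to\lambda_0$ and such that $x_{\lambda_n}$ converges. Then $\mathbf 1_{E_{\lambda_n}}\to0$ pointwise, and $K(x_{\lambda_n}-\cdot)$ converges in $L^1$. So the integral in (14) tends to zero, a contradiction. Hence $\varphi$ is symmetric about $\lambda_0$. If $\varphi$ were also even with $\lambda_0\neq0$, it would be periodic, which is impossible. $\square$

## B The wave speed as a local parameter

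This appendix is not needed for Theorems 1.1–1.3. Together with Theorem 1.2, it recovers the local result [16, Theorem 3.3] that the small even solitary waves with $c>1$ form a unique family parametrized by $c$.

**Proposition B.1** *As $a\to\frac12$ we have $c_a-1=(\frac23+o(1))\varphi_a(0)$. Moreover, $dc_a/da\ne0$ for $a$ close to $\frac12$.*

**Proof** We drop the index $a$ and write $h=\varphi(0)$ and $\nu=c-1$. Multiplying (1) by $\varphi'$ and using (12), we get

$$Q(\varphi)=\tfrac13h^3-\tfrac12\nu h^2. \tag{15}$$

In particular, $\nu\le\frac23h$. The function

$$U(s)=h-K_s*\varphi(0)=\int_0^\infty e^{-sx}\,du(x)$$

is positive and decreasing, and $\int U\,d\mu=h(h-\nu)\le h^2$ by (1). By (3) and (4), $\mu$ is supported in $[1,\infty)$. Fix $S>1$ with $\mu([1,S])\ge\frac12$. Then $U(S)\le2h^2$, and Hölder's inequality gives $U(1)\le h^{1-1/S}U(S)^{1/S}\le2h^{1+1/S}$. Hence

$$Q(\varphi)\le\tfrac12U(1)\int U\,d\mu\le h^{3+1/S}.$$

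Together with (15), this proves the first claim.

Suppose that $dc_a/da=0$ at some $a$. Then $\phi=\partial_a\varphi_a$ satisfies $2u\phi=K*\phi$ and $\phi(0)=-1$. Multiplying by $\phi'$ and using (12) gives

$$Q(\phi)=\tfrac12-a-\int_0^\infty\phi^2\,du\le\tfrac12-a\le h .$$

Differentiate (15) with respect to $a$ and apply the Cauchy–Schwarz inequality for $Q$. This yields

$$\tfrac13h^2\le h(h-\nu)\le2\sqrt{Q(\varphi)Q(\phi)}\le2h^{2+1/(2S)},$$

which is false for small $h$. $\square$
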